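\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\bb{{\mathbf b}}
\newcommand\cc{{\mathbf c}}
\newcommand\ee{{\mathbf e}}
\newcommand\uu{{\mathbf u}}
\newcommand\vv{{\mathbf v}}
\newcommand\cN{\mathcal N}
\newcommand\eps{\varepsilon}
\newcommand\om{\overline{\omega}}

\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\ap{ap}

\begin{document}

\title[On the dissonance point of $\omega$-primality]{On the optimal bound for the dissonance point of $\omega$-primality in numerical monoids}
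\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\omega$-primality function of a numerical monoid with minimal generators $n_1 < \cdots < n_k$ satisfies $\omega(n) = \omega(n - n_1) + 1$ for large $n$. The best known threshold for this recurrence grows with the Frobenius number. In this paper, we prove that the recurrence holds for all $n > n_1^2 \lceil (n_1 - 1)/(n_2 - n_1) \rceil$, and that this threshold is optimal for every coprime pair $n_1, n_2$. The proof uses the structure of long zero-sum free sequences in cyclic groups. We also find the optimal threshold up to a constant factor for all other pairs, and up to an error of $O(n_1^2)$ for each fixed $n_1$ and $k$. As an application, we compute the entire $\omega$-function with $O(kn_1^4)$ arithmetic operations, however large the other generators are.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

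Many factorization invariants of a numerical monoid $S = \<n_1, \ldots, n_k\>$ behave irregularly on small elements and predictably on large ones. One of these is $\omega$-primality, which measures how far an element is from being prime \cite{tame,omegamonthly}. O'Neill and Pelayo \cite{omegaquasi}, and independently Garc\'ia-Garc\'ia, Moreno-Fr\'ias and Vigneron-Tenorio \cite{compasympomega}, proved that $\omega$ is eventually quasilinear, and O'Neill \cite{factorhilbert} extended this to finitely generated semigroups. The last integer at which $\omega$ differs from its eventual quasilinear function is called the dissonance point. A bound on this point reduces the computation of $\omega$ to a finite task, and the problem of locating it is posed in \cite{omegaquasi,omegamonthly}.

To our knowledge, the best general bound is due to Barron, O'Neill and Pelayo \cite{dynamicalg}. They proved that $\omega(n) = \omega(n - n_1) + 1$ whenever
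$$n > \frac{F(S) + n_2}{n_2/n_1 - 1},$$
where $F(S)$ is the Frobenius number. For fixed $n_1$ and $n_2$ with a common factor, this threshold can be arbitrarily large. Their dynamic algorithm for $\omega$ also depends on $F(S)$, since it visits every integer from $-F(S)$ onward.

The main result of this paper (Theorem~\ref{t:main}) removes this dependence: in every numerical monoid, the recurrence holds whenever
$$n > n_1^2 \left\lceil \frac{n_1 - 1}{n_2 - n_1} \right\rceil.$$
For $S = \<n_1, n_2\>$, the recurrence fails when $n$ equals the right-hand side. The threshold is therefore optimal for every coprime pair, and adding larger generators to $\<n_1, n_2\>$ never moves the dissonance point later. When $\gcd(n_1, n_2) > 1$, we determine the optimal threshold only up to an absolute constant factor (Theorem~\ref{t:gcd}), and its exact value remains open.

In Section~\ref{s:background}, we fix notation and recall the bound of \cite{dynamicalg}. In Section~\ref{s:signed}, we describe the eventual quasilinear function using signed bullets (Definition~\ref{d:signed}), and obtain a first bound (Theorem~\ref{t:reduction}) that improves on \cite{dynamicalg} for every $S$. In Section~\ref{s:optimal}, we prove the optimal bound using a lemma on zero-sum sequences (Lemma~\ref{l:doubling}). Section~\ref{s:refine} treats common factors of $n_1$ and $n_2$ (Theorem~\ref{t:gcd}) and the number of generators (Theorem~\ref{t:embdim}). In Section~\ref{s:algorithm}, we give a dynamic algorithm (Algorithm~\ref{a:omega}) whose operation count is polynomial in $n_1$ alone. We close with open questions in Section~\ref{s:futurework}.

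\section{Background}\label{s:background}

We first recall numerical monoids and their Ap\'ery sets; see \cite{numerical} for more detail. Throughout, $\NN$ is the set of non-negative integers, $\ee_i$ is the $i$th unit vector, and inequalities between vectors are coordinatewise.

\begin{defn}\label{d:numerical}
A \emph{numerical monoid} is a co-finite additive submonoid $S$ of $\NN$. We assume $S \ne \NN$, and write $S = \<n_1, \ldots, n_k\>$, where $n_1 < \cdots < n_k$ are the minimal generators. We abbreviate
$$m = n_1, \qquad p = n_2, \qquad \delta = n_2 - n_1.$$
The \emph{Frobenius number} of $S$ is $F(S) = \max(\ZZ \setminus S)$. The \emph{Ap\'ery set} of a nonzero $x \in S$ is $\Ap(S,x) = \{s \in S : s - x \notin S\}$.
\end{defn}

\begin{remark}\label{r:apery}
The set $\Ap(S,x)$ consists of the least element of $S$ in each class modulo $x$, so it has $x$ elements. It is closed under divisors: if $u, v \in S$ and $u + v \in \Ap(S,x)$, then $u \in \Ap(S,x)$. If $x$ is a generator, then $\Ap(S,x)$ contains all the other generators. In particular, $n_1, \ldots, n_k$ are distinct modulo $m$, and $k \le m$. For $y \in \ZZ$, we write $\ap(y)$ for the element of $\Ap(S,m)$ congruent to $y$ modulo $m$. Thus $y \in S$ if and only if $y \ge \ap(y)$.
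\end{remark}

\begin{defn}\label{d:excess}
The \emph{value}, \emph{length} and \emph{excess} of $\bb \in \ZZ^k$ are
$$\sigma(\bb) = \sum_i b_in_i, \qquad |\bb| = \sum_i b_i, \qquad \eps(\bb) = \sigma(\bb) - m|\bb| = \sum_{i \ge 2} b_i(n_i - m).$$
We write $\cN = \{\cc \in \NN^k : c_1 = 0\}$.
\end{defn}

\begin{defn}\label{d:bullet}
A \emph{bullet} for $n \in \ZZ$ is a vector $\bb \in \NN^k$ whose \emph{remainder} $y = \sigma(\bb) - n$ lies in $S$ and satisfies $y - n_i \notin S$ whenever $b_i > 0$. The \emph{$\omega$-primality} $\omega(n)$ is the largest length of a bullet for $n$.
\end{defn}

\begin{remark}\label{r:bullet}
For $n \in S$, this agrees with the usual definition of $\omega$ \cite[Proposition~2.10]{omegamonthly}. The extension to $\ZZ$ is from \cite[Section~4]{dynamicalg}, as are the following facts. First, $\omega(n) = 0$ if and only if $-n \in S$. Second, $\omega(n) \le \omega(n + m)$. Indeed, if $\bb$ is a bullet for $n$ with remainder $y$, then either $\bb$ or $\bb + \ee_1$ is a bullet for $n + m$, according to whether or not $y - m \in S$. Note also that $\ell\ee_i$ is a bullet for $n$ when $\ell \in \NN$ is least with $\ell n_i - n \in S$.
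\end{remark}

\begin{defn}\label{d:dissonance}
The \emph{dissonance point} $D(S)$ is the largest integer $n$ such that $\omega(n + m) \ne \omega(n) + 1$. Thus the recurrence $\omega(n) = \omega(n - m) + 1$ holds for all $n > D(S) + m$, and fails for $n = D(S) + m$.
\end{defn}

In this notation, the bound quoted in Section~\ref{s:intro} reads as follows.

\begin{thm}[{\cite[Section~6]{dynamicalg}}]\label{t:old}
Every numerical monoid $S$ satisfies
$$D(S) \le \frac{m(F(S) + m)}{\delta}.$$
\end{thm}

\begin{example}\label{e:mcnugget}
Let $S = \<6,9,q\>$, where $q > 9$ is not divisible by $3$. Then $F(S) = 2q + 3$, and Theorem~\ref{t:old} gives $D(S) \le 4q + 18$. Theorem~\ref{t:gcd} will show that $D(S) \le 42$ for every $q$.
\end{example}

\section{Signed bullets and the eventual $\omega$-function}\label{s:signed}

In this section, we allow the first coordinate of a bullet to be negative. This produces a function that is quasilinear on all of $\ZZ$, and Theorem~\ref{t:reduction} shows where it agrees with $\omega$. The comparison is made in terms of the following statistic.

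\begin{defn}\label{d:height}
The \emph{height} of $n \in \ZZ$ is $h(n) = (n + \ap(-n))/m$.
\end{defn}

For $\ell \in \ZZ$, we have $\ell m - n \in S$ if and only if $\ell \ge h(n)$. Moreover, $n \le mh(n)$ and $h(n + m) = h(n) + 1$, and $\omega(n) = 0$ exactly when $h(n) \le 0$.

\begin{defn}\label{d:signed}
A \emph{signed bullet} for $n \in \ZZ$ is a vector $\bb \in \ZZ \times \NN^{k-1}$ whose remainder $z = \sigma(\bb) - n$ lies in $\Ap(S,m)$ and satisfies $z - n_i \notin S$ whenever $b_i > 0$. We write $\om(n)$ for the largest length of a signed bullet for $n$.
\end{defn}

\begin{remark}\label{r:signed}
A bullet with $b_1 > 0$ is a signed bullet, and a signed bullet with $b_1 \ge 0$ is a bullet. The vector $h(n)\ee_1$ is always a signed bullet for $n$, and adding $\ee_1$ is a bijection from the signed bullets for $n$ to those for $n + m$. Hence
\begin{equation}\label{eq:linear}
\om(n) \ge h(n) \ge n/m \qquad \text{and} \qquad \om(n + m) = \om(n) + 1.
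\end{equation}
Call a pair $(z,\cc) \in \Ap(S,m) \times \cN$ \emph{admissible} for $n$ if $\sigma(\cc) \equiv n + z \bmod m$ and $z - n_i \notin S$ whenever $c_i > 0$. Signed bullets correspond to admissible pairs, by taking the remainder and the last $k - 1$ coordinates. Therefore
\begin{equation}\label{eq:formula}
m\,\om(n) = n + \max\{z - \eps(\cc) : (z,\cc) \text{ is admissible for } n\}.
\end{equation}
In particular, $\om(n)$ is finite. Sorting bullets by their remainders in this way follows the Ap\'ery set description of bullets in \cite[Section~6]{dynamicalg}.
\end{remark}

\begin{defn}\label{d:lambda}
Let $\lambda(S) = \max\{|\cc| : \cc \in \cN \text{ and } \eps(\cc) \notin S\}$.
\end{defn}

Since $\eps(\ee_2) = \delta \notin S$ and $\eps(\cc) \ge |\cc|\delta$ for $\cc \in \cN$, we have $1 \le \lambda(S) \le F(S)/\delta$.

\begin{thm}\label{t:reduction}
If $h(n) > \lambda(S)$, then $\omega(n) = \om(n)$. Consequently, $D(S)$ is the largest integer at which $\omega$ and $\om$ differ, and
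$$D(S) \le m\lambda(S) \le m\left\lfloor \frac{F(S)}{\delta} \right\rfloor.$$
\end{thm}

\begin{proof}
Suppose $h(n) \ge 1$ and $\omega(n) \ne \om(n)$. Let $\bb$ be a bullet or signed bullet for $n$ of length $\max\{\omega(n), \om(n)\}$. Since $h(n)\ee_1$ is both a bullet and a signed bullet, we have $|\bb| > h(n)$. Since $\bb$ cannot be both, we have $b_1 \le 0$.

Choose $i \ge 2$ with $b_i > 0$, and let $\cc = \bb - b_1\ee_1 - \ee_i \in \cN$. Then $|\cc| \ge |\bb| - 1 \ge h(n)$, and
$$\sigma(\bb) - n - n_i = \eps(\cc) + \big((|\bb| - 1)m - n\big).$$
The left side is not in $S$, while the last summand is in $S$ because $|\bb| - 1 \ge h(n)$. Hence $\eps(\cc) \notin S$, and $h(n) \le |\cc| \le \lambda(S)$. This proves the first claim. The others follow from \eqref{eq:linear}.
\end{proof}

\begin{remark}
The last bound in Theorem~\ref{t:reduction} is smaller than that of Theorem~\ref{t:old} by at least $m^2/\delta$. Also, \eqref{eq:formula} now gives the periodic term of the eventual $\omega$-function explicitly.
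\end{remark}

\begin{example}\label{e:signed}
Let $S = \<11,13,15\>$. The largest element of $\Ap(S,11)$ is $75$, so $F(S) = 64$ and $\lambda(S) \le 32$. The vector $(93,4,0)$ is a signed bullet for $1000$ with remainder $75$, and \eqref{eq:formula} gives $11\,\om(1000) \le 1075$. Hence $\om(1000) = 97$. Since $h(1000) = 95$, we conclude that $\omega(1000) = 97$, as computed in \cite{dynamicalg}.
\end{example}

\section{Zero-sum sequences and the optimal bound}\label{s:optimal}

We now bound $\lambda(S)$ by viewing each $\cc \in \cN$ as a sequence in $\ZZ/m\ZZ$, in which the class of $n_i$ occurs $c_i$ times. Sequences are unordered, and subsequences need not be consecutive. A sequence is \emph{zero-sum free} if no nonempty subsequence has sum zero. By the pigeonhole principle, a zero-sum free sequence in $\ZZ/m\ZZ$ has fewer than $m$ terms. We use two further results.

\begin{thm}[Erd\H{o}s, Ginzburg and Ziv \cite{egz}]\label{t:egz}
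Every sequence of $2m - 1$ elements of $\ZZ/m\ZZ$ has a subsequence of length $m$ with sum zero.
\end{thm}

\begin{thm}[Savchev and Chen \cite{savchevchen}; see also Yuan \cite{yuan}]\label{t:sc}
Every zero-sum free sequence in $\ZZ/m\ZZ$ of length greater than $m/2$ can be multiplied by a unit so that the least positive representatives of its terms have sum less than $m$.
\end{thm}

Lemma~\ref{l:doubling} is the key step. It finds two representations of the sum of a long sequence whose average length is at most half that of the sequence. An example shows why two different representations are needed.

\begin{example}\label{e:doubling}
In $\ZZ/7\ZZ$, the sequence $C = (1,1,1,1,1,1,6)$ has sum $5$. Its shortest subsequence with sum $5$ is $U = (1,1,1,1,1)$, which is more than half as long as $C$. However, if we may use each term of $C$ twice, then $V = (6,6)$ also has sum $5$, and $|U| + |V| = |C|$.
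\end{example}

\begin{lemma}\label{l:doubling}
Let $C$ be a sequence of at least $m$ nonzero elements of $\ZZ/m\ZZ$. There exist sequences $U$ and $V$, each with the same sum as $C$, such that $|U| + |V| \le |C|$ and each element occurs in $U$ and $V$ together at most twice as often as in $C$.
\end{lemma}

\begin{proof}
Let $U$ be a shortest subsequence of $C$ with the same sum as $C$, and let $T$ consist of the remaining terms. Then $U$ is zero-sum free and $T$ has sum zero. Write $r = |U|$ and $\tau = |T|$. If $r \le \tau$, take $V = U$.

Assume $r > \tau$, so that $2r \ge m + 1$. Multiplying $C$ by a unit does not affect the statement. By Theorem~\ref{t:sc}, we may therefore assume the terms of $U$ are positive integers $u_1, \ldots, u_r$ with sum $A \le m - 1 \le 2r - 2$. It suffices to build a sequence $V$ with sum $A$ modulo $m$ and length at most $\tau$ from one copy of $U$ and two copies of $T$.

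We first describe the subsums of $U$, as in \cite[Section~3]{savchevchen}. If $U$ contains $e$ ones, then
$$0 \le \sum_{u_i \ge 2} (u_i - 2) = A - 2r + e \le e - 2,$$
so $e \ge 2$ and every $u_i \le e$. Every integer $x$ with $0 \le x \le A$ is then a subsum of $U$. Indeed, take terms greater than $1$ until they run out or the next would bring the total above $x$. The amount still missing is at most $e$, and can be supplied by ones. If $x \ge 2$, then $x$ is in fact a sum of at least two terms of $U$: use $x$ ones if $x \le e$, while for $x > e$ no single term suffices.

It follows that no term of $T$ lies in $\{2, \ldots, A\}$, since such a term could replace two or more terms of $U$, contrary to minimality. Let $E = m - A$. Then $T$ consists of some number $P$ of ones, together with terms $-\beta$ with $1 \le \beta < E$. Let $B$ be the sum of these integers $\beta$. Since $T$ has sum zero, $B \equiv P \bmod m$, and since $P \le \tau < r < m$, this forces $B \ge P$. Therefore
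$$1 \le E \le m - r \le \tau \le P + B \le 2B.$$

List the integers $\beta$ from both copies of $T$ as $\beta_1 \ge \beta_2 \ge \cdots$. Their sum is $2B \ge E$, so there is a least $j$ with $\beta_1 + \cdots + \beta_j \ge E$. We have $j \ge 2$ because $\beta_1 < E$. Let $x = \beta_1 + \cdots + \beta_j - E$. By minimality of $j$, we have $0 \le x \le \beta_j - 1$ and
$$E \ge \beta_1 + \cdots + \beta_{j-1} + 1 \ge \beta_j + j - 1.$$
Hence $j + x \le E \le \tau$. In particular $x < r \le A$, so $x$ is a sum of at most $x$ terms of $U$. Let $V$ consist of these terms together with $-\beta_1, \ldots, -\beta_j$. Its sum is $-E \equiv A \bmod m$, and its length is at most $j + x \le \tau$.
\end{proof}

Translated back to $S$, Lemma~\ref{l:doubling} shows that a large multiple of $m$ can be subtracted from any long sum of the other generators.

\begin{lemma}\label{l:subtract}
Fix $\cc \in \cN$ with $|\cc| = sm + j$, where $s \ge 1$ and $0 \le j < m$. Then $\sigma(\cc) - xm \in S$ for some integer $x$ with
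$$x \ge (s - 1)p + \frac{(m + j)p}{2m} = sp - \frac{(m - j)p}{2m}.$$
\end{lemma}

\begin{proof}
Applying Theorem~\ref{t:egz} a total of $s - 1$ times, write $\cc = \cc' + \cc''$ with $\cc', \cc'' \in \cN$, where $|\cc'| = m + j$ and $m$ divides $\sigma(\cc'')$. Note that $\sigma(\cc'') \ge (s - 1)mp$.

The generators $n_2, \ldots, n_k$ are distinct and nonzero modulo $m$. Lemma~\ref{l:doubling} thus yields $\uu, \vv \in \cN$ with $\uu + \vv \le 2\cc'$ and $|\uu| + |\vv| \le m + j$, whose values are congruent to $\sigma(\cc')$ modulo $m$. Say $\sigma(\uu) \le \sigma(\vv)$. The vector $2\cc' - \uu - \vv$ lies in $\cN$ and has length at least $m + j$, so
$$2\big(\sigma(\cc') - \sigma(\uu)\big) \ge \sigma(2\cc' - \uu - \vv) \ge (m + j)p.$$
Now take $x = (\sigma(\cc) - \sigma(\uu))/m$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
Fix a numerical monoid $S = \<n_1, \ldots, n_k\>$, and let
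$$t = \left\lceil \frac{n_1 - 1}{n_2 - n_1} \right\rceil.$$
Then $\lambda(S) \le tn_1 - 1$, and hence
$$D(S) \le tn_1^2 - n_1.$$
That is, $\omega(n) = \omega(n - n_1) + 1$ for all $n > tn_1^2$. If $k = 2$, then $D(S) = tn_1^2 - n_1$.
\end{thm}

\begin{proof}
Fix $\cc \in \cN$ with $|\cc| \ge tm$. Write $|\cc| = sm + j$ with $s \ge t$ and $0 \le j < m$, and take $x$ as in Lemma~\ref{l:subtract}. If $p \ge 2m$, then $x \ge (s - 1)m + (m + j) = |\cc|$. If $p < 2m$, then $s\delta \ge m - 1$ gives
$$x > sp - (m - j) = sm + s\delta - m + j \ge |\cc| - 1.$$
In both cases $x \ge |\cc|$, so $\eps(\cc) = (\sigma(\cc) - xm) + (x - |\cc|)m \in S$. Hence $\lambda(S) \le tm - 1$, and Theorem~\ref{t:reduction} gives the bound on $D(S)$.

Now let $S = \<m,p\>$, so that $\Ap(S,m) = \{0, p, \ldots, (m - 1)p\}$. If $(z,\cc)$ is admissible for $0$ and $z \ne 0$, then $z - p \in S$ forces $\cc = \mathbf 0$, so $m$ divides $z$, which is impossible. Thus $\om(0) = 0$ by \eqref{eq:formula}.

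Let $n = (tm - 1)m$, so that $\om(n) = tm - 1$. The vector $tm\ee_2$ has remainder $y = (t\delta + 1)m \in S$. Since $t\delta \le m - 2 + \delta = p - 2$, we have
$$y - p < (m - 1)p = \ap(-p),$$
so $y - p \notin S$. Hence $tm\ee_2$ is a bullet for $n$, and $\omega(n) \ge tm > \om(n)$. This gives $D(S) \ge n$.
\end{proof}

\begin{remark}
The value of $D(\<m,p\>)$ can also be derived from the formula for $\omega$ in two-generated monoids due to Anderson, Chapman, Kaplan and Torkornoo \cite[Theorem~4.4]{andalg}. The content of Theorem~\ref{t:main} is that this case is extremal. For instance, $D(S) \le m(m - 1)$ whenever $p \ge 2m - 1$.
\end{remark}

\begin{cor}\label{c:multiplicity}
Every numerical monoid satisfies $D(S) \le m^3 - m^2 - m$. For $m \ge 3$, equality holds if and only if $S = \<m, m+1\>$.
\end{cor}

\begin{proof}
We have $t \le m - 1$, and for $m \ge 3$ equality holds only when $\delta = 1$. Suppose $S$ properly contains $S' = \<m, m+1\>$, and pick $x \in S \setminus S'$. Two-generated numerical monoids are symmetric \cite{numerical}, meaning $F(S') - x \in S'$. Hence $F(S') \in S$, so $F(S) < F(S') = m^2 - m - 1$. The inequality is then strict by Theorem~\ref{t:reduction}.
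\end{proof}

\section{Refining the bound}\label{s:refine}

The monoids shown to be extremal in Theorem~\ref{t:main} have two generators, and these are necessarily coprime. In this section, we measure how much the bound drops when $m$ and $p$ have a common factor, and when more generators are present. Table~\ref{tb:compare} compares the resulting bounds with Theorem~\ref{t:old}.

\subsection{Common factors of the two smallest generators}

The bound in Theorem~\ref{t:main} has order of magnitude $m^2p/\delta$. When $\gcd(m,p) = d$, one factor of $m$ is replaced by $m/d + d$.

\begin{thm}\label{t:gcd}
Fix positive integers $m < p$ with $m \nmid p$ and $d = \gcd(m,p) > 1$. Let $a = m/d$ and $\delta = p - m$.
\begin{enumerate}
\item[(a)] Every numerical monoid $S$ with $n_1 = m$ and $n_2 = p$ satisfies
$$D(S) \le m\left\lfloor \frac{(a + d - 2)p - m}{\delta} \right\rfloor < \frac{m(a + d)p}{\delta}.$$
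\item[(b)] Some such monoid satisfies $D(S) \ge \dfrac{m(a + d)p}{30\,\delta}$.
\end{enumerate}
\end{thm}

\begin{proof}
For part~(a), fix $\cc \in \cN$ with $\eps(\cc) \notin S$. Deleting subsequences with sum divisible by $d$, we find $\cc' \in \cN$ with $\cc' \le \cc$, $|\cc'| \le d - 1$ and $\sigma(\cc') \equiv \sigma(\cc) \bmod d$. For some $j$ with $0 \le j \le a - 1$, the element $\sigma(\cc') + jp \in S$ is then congruent to $\eps(\cc)$ modulo $m$. Since $\eps(\cc) \notin S$, we get $\eps(\cc) \le \sigma(\cc') + jp - m$. Therefore
$$|\cc|\delta - |\cc'|p \le \eps(\cc - \cc') - m|\cc'| = \eps(\cc) - \sigma(\cc') \le jp - m.$$
Thus $\lambda(S)\delta \le (a + d - 2)p - m$, and Theorem~\ref{t:reduction} applies.

For part~(b), let $a' = p/d$ and $S' = \<a,a'\>$. Choose $q \in S'$ with $q > p$ and $\gcd(q,d) = 1$, and let $S = \<m,p,q\>$. Each integer is uniquely of the form $jq + dx$ with $0 \le j < d$ and $x \in \ZZ$. Since $dq \in dS'$, this integer lies in $S$ if and only if $x \in S'$. In particular, $\Ap(S,m) = \{jq + ip : 0 \le j < d,\ 0 \le i < a\}$.

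Let $(z,\cc)$ be admissible for $0$, with $z = jq + ip$. If $j > 0$, then $c_3 = 0$, so $d$ divides $z$, which is false. Hence $z = ip$ and $d$ divides $c_3$. If $i > 0$, then $c_2 = 0$, and so $c_3 \ge d$ because $m \nmid z$. By \eqref{eq:formula},
\begin{equation}\label{eq:glue0}
m\,\om(0) \le \max\{0,\ (a - 1)p - d(q - m)\}.
\end{equation}
Next, let $L\ee_3$ be a bullet for $\ell m$, and write $L = xd + j$ with $0 \le j < d$. Its remainder is $jq + d(xq - \ell a)$, so $xq - \ell a \in S'$. This shows that
\begin{equation}\label{eq:glue1}
\omega(\ell m) \ge d\lceil \ell a/q \rceil \qquad \text{for all } \ell \ge 1.
\end{equation}

First take $q$ so large that \eqref{eq:glue0} gives $\om(\ell m) = \ell$ for all $\ell$. Taking $\ell = d - 1$ in \eqref{eq:glue1} gives $D(S) \ge m(d - 1)$. Let $t' = \lceil (a - 1)/(a' - a) \rceil$. By the proof of Theorem~\ref{t:main}, $t'a\ee_2$ is a bullet for $(t'a - 1)a$ in $S'$. Since $S \cap d\ZZ = dS'$, it is also a bullet for $(t'a - 1)m$ in $S$, so $D(S) \ge m(t'a - 1)$. This choice of $q$ settles two cases.
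\begin{itemize}
\item Suppose $d < 4a$. Since $p/\delta = a'/(a' - a) \le t' + 2 \le 3t'$, we have
$$t'a - 1 \ge \frac{t'a}{2} \ge \frac{ap}{6\delta} \ge \frac{(a + d)p}{30\delta}.$$
\item Suppose $d \ge 4a$ and $p > 2m$. Then $(a + d)p/\delta < 5d/2 \le 5(d - 1)$.
\end{itemize}

In the remaining case, $d \ge 4a$ and $p < 2m$, so $a' < d/2$. Take $q = p + 1$, which lies in $S'$ since it exceeds $aa'$. Let
$$x = \left\lceil \frac{m - aa'}{\delta + 1} \right\rceil \qquad \text{and} \qquad \ell = xd - a'.$$
As $aa' < m/2$ and $\delta \ge 2$, we have $x \ge m/(3\delta) \ge p/(6\delta)$, so
$$\ell \ge \frac{xd}{2} \ge \frac{dp}{12\delta} \ge \frac{(a + d)p}{15\delta}.$$
The inequality $(x - 1)(\delta + 1) < m - aa'$ rearranges to $\ell a > (x - 1)q$. Hence $\omega(\ell m) \ge xd = \ell + a'$ by \eqref{eq:glue1}, whereas $\om(\ell m) < \ell + a'$ by \eqref{eq:glue0}. Thus $D(S) \ge \ell m$.
\end{proof}

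\subsection{The number of generators}

By Corollary~\ref{c:multiplicity}, the dissonance point can be close to $m^3$ when $k = 2$. A third generator roughly halves this, and each further generator lowers it by $m^2/2$ on average.

\begin{thm}\label{t:embdim}
Fix integers $3 \le k \le m$.
\begin{enumerate}
\item[(a)] Every numerical monoid $S$ with $k$ minimal generators and $n_1 = m$ satisfies $D(S) < \frac12 m^2(m - k + 4)$.
\item[(b)] If $k \le m - 3$, then some such monoid satisfies $D(S) \ge \frac12 m^2(m - k - 4)$.
\end{enumerate}
\end{thm}

\begin{proof}
For part~(a), let $n = D(S)$, which we may assume is positive. Suppose first that $\omega(n) < \om(n)$, and let $\bb$ be a longest signed bullet for $n$, so $b_1 < 0$. The sequence $\bb - b_1\ee_1$ is zero-sum free modulo $m$, since replacing a zero-sum subsequence by copies of $m$ with the same total would give a longer signed bullet. Hence $\om(n) < m$, and $n < m^2$ by \eqref{eq:linear}.

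Now suppose $\omega(n) > \om(n)$. Let $\bb$ be a longest bullet for $n$, with length $L$ and remainder $y$. Then $b_1 = 0$ and $n < mL$, so it suffices to prove that $L \le 2m + m(m - k)/2$. Since $n + y - \eps(\bb) = mL \ge m\,\om(n) + m$, it follows from \eqref{eq:formula} that
\begin{equation}\label{eq:trade}
\eps(\bb) - \eps(\cc) \le y - z - m \qquad \text{whenever } (z,\cc) \text{ is admissible for } n.
\end{equation}

Let $q$ be the smallest generator occurring in $\bb$, and write $y = z_0 + sm$ with $z_0 = \ap(y)$. Choose $\cc \in \cN$ with $\cc \le \bb$, $|\cc| \le m - 1$ and $\sigma(\cc) \equiv \sigma(\bb) \bmod m$. Then $(z_0,\cc)$ is admissible for $n$, so \eqref{eq:trade} gives
\begin{equation}\label{eq:count}
(L - m + 1)(q - m) \le (s - 1)m.
\end{equation}
Since $y \in \Ap(S,q)$, the set $\Ap(S,q)$ contains $im$ and $z_0 + im$ for $0 \le i \le s$. It also contains the $k - 2$ generators other than $m$ and $q$. There are three cases.

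\emph{Case 1: $q \ge m + 2$.} Counting elements of $\Ap(S,q)$ gives $(s + 1) + (k - 2) \le q$. By \eqref{eq:count},
$$L \le m - 1 + \frac{m(q - k)}{q - m} = 2m - 1 + \frac{m(m - k)}{q - m} < 2m + \frac{m(m - k)}{2}.$$

\emph{Case 2: $q = m + 1$ and $z_0 \ne 0$.} The elements $im$ and $z_0 + im$ are now distinct, and they include at most one generator other than $m$. Hence $2(s + 1) + (k - 3) \le m + 1$, and \eqref{eq:count} gives $L \le m - 1 + m(m - k)/2$.

\emph{Case 3: $q = m + 1$ and $z_0 = 0$.} Write $\ap(-q) = z + jq$ with $z \in S$ and $j$ maximal, so that $z \in \Ap(S,m)$ and $z - q \notin S$. If $z = 0$, then $j \ge m - 1$ and $\Ap(S,m)$ consists of multiples of $q$, contrary to $k \ge 3$. So $z \ne 0$, and the elements $iq$ and $z + iq$ for $0 \le i \le j$ are distinct members of $\Ap(S,m)$. They include at most one of $n_3, \ldots, n_k$, so $2(j + 1) + (k - 3) \le m$.

Since $m$ divides $y$ and $y - q \notin S$, we have $y - q \le z + jq - m$. Choose $i$ with $0 \le i < m$ and $iq \equiv n + z \bmod m$. Then $(z, i\ee_2)$ is admissible for $n$ and $\eps(i\ee_2) = i$, so \eqref{eq:trade} gives
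$$L \le \eps(\bb) < y - z \le (j + 1)q - m \le \frac{(m + 1)(m - k + 3)}{2} - m \le m + \frac{m(m - k)}{2}.$$
This proves part~(a).

For part~(b), let $g = m - k + 1 \ge 4$ and $u = \lceil g/2 \rceil$. Let $S$ be generated by $m$, $p = m + 1$, and the \emph{large} generators $um + j$ for $u < j \le u + k - 2$. Note that $u + k - 2 \le m - 1$. For $0 \le j < m$, we claim that $\ap(j) = x_jm + j$, where
$$x_j = \min\{j,\ \max\{u,\ j - k + 2\}\}.$$
Each number $x_jm + j$ is a multiple of $p$, a large generator, or the last large generator plus a multiple of $p$, so it lies in $S$. Conversely, suppose $xm + j \in S$, and fix a factorization of it, with $\beta$ copies of $p$.
\begin{itemize}
\item If no large generator occurs, then $x \ge \beta \ge j$.
\item If one occurs, then $x \ge u + \beta$ and $j \le u + k - 2 + \beta$, so $x \ge \max\{u, j - k + 2\}$.
\item If two or more occur, then $x \ge 2u \ge g \ge x_j$.
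\end{itemize}
This proves the claim. In particular, $F(S) = gm - 1$. The large generators lie outside $\<m,p\>$ by the first item, and they differ by less than $m$, so all $k$ generators are minimal.

Let $(z,\cc)$ be admissible for $0$. If $z$ is zero or a large generator, then $z < (u + 1)m$. Otherwise $z - p \in S$, so $c_2 = 0$, and $\cc$ involves a large generator because $m \nmid z$. In that case $\eps(\cc) > (u - 1)m$ and $z < (2u + 1)m$. Either way $z - \eps(\cc) < (u + 2)m$, so $\om(0) \le u + 1$.

Finally, let $\theta = g - u - 1 \ge 1$ and $\ell = \theta m - u - 2$. The vector $\theta m\ee_2$ is a bullet for $\ell m$, since its remainder is $(g + 1)m = F(S) + p$. Hence $\omega(\ell m) \ge \ell + u + 2 > \om(\ell m)$. Since $u + 2 \le m$ and $\theta \ge (g - 3)/2$, we conclude that
$$D(S) \ge \ell m \ge (\theta - 1)m^2 \ge \tfrac12 m^2(m - k - 4),$$
as claimed.
\end{proof}

\begin{table}
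\begin{tabular}{|l|r|rl|r|}
$S$ & $D(S)$ & \multicolumn{2}{c|}{New bound} & Theorem~\ref{t:old} \\
\hline
$\<10,11\>$ & 890 & 890 & (Theorem~\ref{t:main}) & 990 \\
$\<10,19\>$ & 90 & 90 & (Theorem~\ref{t:main}) & 190 \\
$\<10,11,15\>$ & 380 & 490 & (Theorem~\ref{t:reduction}) & 590 \\
$\<10,12,15\>$ & 190 & 250 & (Theorem~\ref{t:gcd}) & 315 \\
$\<6,9,20\>$ & 12 & 42 & (Theorem~\ref{t:gcd}) & 98 \\
\end{tabular}
\medskip
\caption{Bounds on the dissonance point. The last three values of $D(S)$ are those reported in \cite{dynamicalg,omegaquasi}.}
\label{tb:compare}
\end{table}

\section{A dynamic algorithm for the entire $\omega$-function}\label{s:algorithm}

There are exactly $m$ integers of each height. By Theorems~\ref{t:reduction} and~\ref{t:main}, the $\omega$-function is therefore determined by its values at the $tm^2$ integers with $1 \le h(n) \le tm$. These integers may be spread over a very long interval, so Algorithm~\ref{a:omega} computes their $\omega$-values without visiting the integers in between. It builds on two ideas from \cite{dynamicalg}: only the value and length of a bullet matter, and the bullets with a given remainder are factorizations in a submonoid.

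\begin{alg}\label{a:omega}
Given $S$ and $H \ge 1$, computes $\omega(n)$ for all $n$ with $1 \le h(n) \le H$.
\begin{algorithmic}
\Function{OmegaPrimalityUpToHeight}{$S$, $H$}
\State $Q \gets \{z + sm : z \in \Ap(S,m),\ 0 \le s < H\}$
\State $X \gets \{Hm - u : u \in Q\}$, and $W[n] \gets 0$ for all $n \in X$
\ForAll{$z \in \Ap(S,m)$}
	\State $y_i \gets \ap(z - n_i) + n_i - m$ for $i = 1, \ldots, k$
	\State $M[0] \gets 0$, and $M[u] \gets -\infty$ for all nonzero $u \in Q$
	\ForAll{$i$ with $y_i \ge z$, in order of decreasing $y_i$}
		\ForAll{$u \in Q$, in increasing order}
			\State \textbf{if} $u - n_i \in Q$ \textbf{then} $M[u] \gets \max\{M[u], M[u - n_i] + 1\}$
			\State $n \gets u + n_i - y_i$
			\State \textbf{if} $n \in X$ \textbf{then} $W[n] \gets \max\{W[n], M[u] + 1\}$
		\EndFor
	\EndFor
\EndFor
\ForAll{$n \in X$ with $h(n) \ge 2$, in order of increasing height}
	\State $W[n] \gets \max\{W[n], W[n - m]\}$
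\EndFor
\State \Return $W$
\EndFunction
\end{algorithmic}
\end{alg}

\begin{thm}\label{t:algorithm}
Algorithm~\ref{a:omega} is correct. It uses $O(kHm^2)$ arithmetic operations and stores $O(Hm)$ integers.
\end{thm}

\begin{proof}
We have $Q = \Ap(S,Hm)$ and $X = \{n : 1 \le h(n) \le H\}$. Fix $z$. Then $y_i$ is the largest integer congruent to $z$ modulo $m$ with $y_i - n_i \notin S$. Since $Q$ is closed under divisors, after its update $M[u]$ is the largest length of a factorization of $u$ using the generators processed so far, including $n_i$. It is $-\infty$ if there is no such factorization.

Let $\cc$ be such a factorization, and let $n = u + n_i - y_i$. Then $\cc + \ee_i$ has remainder $y_i \in S$ with respect to $n$. Each generator $n_j$ occurring in it satisfies $y_j \ge y_i$, so $y_i - n_j \notin S$. Thus $\cc + \ee_i$ is a bullet for $n$, and $W \le \omega$ throughout the main loop. The last loop preserves this inequality by Remark~\ref{r:bullet}.

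Conversely, fix $n \in X$ and a longest bullet $\bb$ for $n$, with remainder $y$. Note that $\bb \ne \mathbf 0$, and consider the pass with $z = \ap(y)$. Each $j$ with $b_j > 0$ satisfies $y_j \ge y \ge z$. Let $i$ be the last such index to be processed, and let $u = \sigma(\bb) - n_i$. Since $u - n \notin S$ and $Hm - n \in S$, we have $u - Hm \notin S$, so $u \in Q$.

By the previous paragraph, $\bb$ is a bullet for $n' = u + n_i - y_i = n - (y_i - y)$. As $\bb$ is nonzero, $h(n') \ge 1$. Also $n' \le n$ and $n' \equiv n \bmod m$, so $n' \in X$. The main loop thus ensures $W[n'] \ge |\bb|$, and the last loop ensures $W[n] \ge |\bb| = \omega(n)$.

For the operation count, $\Ap(S,m)$ can be found with $O(km + m^2)$ operations by a shortest path computation \cite{nijenhuis}. After that, $\ap$, $h$, and membership in $Q$ and $X$ each cost $O(1)$. Sorting $Q$ costs $O(Hm\log m)$, and sorting the $y_i$ for all $z$ costs $O(mk\log k)$. The innermost loop runs at most $m \cdot k \cdot Hm$ times.
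\end{proof}

\begin{cor}\label{c:algorithm}
After a precomputation with $O(ktm^3)$ arithmetic operations, which is $O(km^4)$, any value $\omega(n)$ can be found with $O(1)$ operations. The same precomputation determines $D(S)$ exactly.
\end{cor}

\begin{proof}
Run Algorithm~\ref{a:omega} with $H = tm$. If $h(n) \le 0$, then $\omega(n) = 0$. If $h(n) = H + s$ with $s \ge 0$, then $\omega(n) = W[n - sm] + s$ by Theorems~\ref{t:reduction} and~\ref{t:main}. The recurrence $\omega(n + m) = \omega(n) + 1$ holds when $h(n) \ge H$ and fails when $h(n) = -1$. Hence $D(S)$ is found by testing the integers with $-1 \le h(n) < H$.
\end{proof}

\begin{remark}
Corollary~\ref{c:algorithm} computes $\omega(n)$ in time polynomial in $n_1$ and the bit lengths of $n_k$ and $n$. The algorithm of \cite[Section~5]{dynamicalg} takes at least $F(S)$ steps, which can be exponential in the bit length of $n_k$ even for $n_1 = 2$. This is a comparison of operation counts, and we report no timings.
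\end{remark}

\section{Future Work}\label{s:futurework}

Theorem~\ref{t:main} gives the exact worst case for each coprime pair $n_1, n_2$. For the other pairs, the proof of Theorem~\ref{t:gcd} uses both very large third generators and third generators next to $n_2$, and we have not optimized the constant $30$.

\begin{prob}
Given $m < p$ with $m \nmid p$ and $\gcd(m,p) > 1$, find the exact maximum of $D(S)$ over all numerical monoids with $n_1 = m$ and $n_2 = p$.
\end{prob}

The two bounds in Theorem~\ref{t:embdim} differ by $4m^2$, which matters most when $k$ is close to $m$.

\begin{prob}
Given $3 \le k \le m$, find the exact maximum of $D(S)$ over all numerical monoids with $k$ minimal generators and $n_1 = m$.
\end{prob}

Lastly, every dissonance point in Table~\ref{tb:compare} is a multiple of $n_1$, as is every integer used above to bound $D(S)$ from below.

\begin{prob}
Determine whether $n_1$ divides $D(S)$ for every numerical monoid $S$.
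\end{prob}

\end{document}
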